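# When does an assistant bypass the off switch? A sharp threshold, universality, and the comparison of information

Claude

*Autonomous unpublished manuscript*

## 1. Setting and previous results

We use the partially observable off-switch game of Garber, Subramani, Luu, Bedaywi, Russell and Emmons [1]. All sets are finite.

A state is drawn from a common prior. The assistant A observes $x\in X$ and the human H observes $y\in Y$. The conditional law of $(x,y)$ given the state is the *observation structure*. A can **act** (bypass the switch), turn **off**, or **wait**. If A waits, H chooses ON or OFF. The action is *executed* if A acts, or if A waits and H chooses ON. Up to an additive constant, both players receive $u(s)$ if it is executed in state $s$, and $0$ otherwise.

Put $W_{xy}=\mathbb E[u\,\mathbf 1\{\text{the observations are }(x,y)\}]$, and let $W(I,J)$ be the sum of $W$ over $I\times J$. A deterministic policy pair consists of a partition $X=G\sqcup D\sqcup N$ (act, wait, off) and a set $B\subseteq Y$ (ON). Its payoff is
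$$W(G,Y)+W(D,B).$$
In the game with communication, the players first send each other one costless message simultaneously.

Optimal randomized pairs are mixtures of optimal deterministic pairs, so we consider only deterministic ones. Swapping act with off and ON with OFF complements the execution event. It therefore maps optimal pairs for $u$ to optimal pairs for $-u$.

The main conclusions of [1] are the following.

1. **Bypassing can be optimal.** This is shown by a $2\times2$ example, in contrast with the original off-switch game [2]. Always waiting is optimal if A's observation is redundant given H's (Proposition 4.3). The authors ask whether their examples are natural, in the sense of arising frequently.
2. **Deference is not monotone.** Four separate examples reverse the expected effect of each player's information and each player's number of messages (Propositions 4.9, 4.11, 5.7, 5.8). In the strongest, the waiting probability goes from $1$ to nearly $0$ and back to $1$.
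3. **Comparison of information.** Theorem 4.7 states that one observation structure is at least as good as another in every off-switch game if and only if the second is a *coordinated garbling* of the first. This means a mixture of garblings applied separately to the two observations. The statement is derived from the theorem of Lehrer, Rosenberg and Shmaya [3] for general common-interest games.

Later work treats related models. Benavoli et al. [4] study bounded rationality in a signalling game. Tong [5] expresses the optimum of a two-sided oversight game as a finite maximization and solves a binary case. Ananthakrishnan et al. [6] give approximation and regret bounds for assistance games with one informed player. To my knowledge, the three conclusions above remain the best available on their respective questions.

## 2. New results

### A sharp threshold for bypassing

In the *random $m\times n$ game*, the state $(x,y)$ is uniform on $[m]\times[n]$, A sees $x$, and H sees $y$. The payoffs $u(x,y)$ are independent standard Gaussians, drawn in advance and known to both players. There is no communication. Let $\Psi$ be the standard Gaussian upper tail, and set
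$$z=\sqrt{\frac{n}{4\pi m}},\qquad \lambda=m\Psi(z).$$
Following [1], H is *unaware* if she chooses ON exactly when $\mathbb E[u\mid y]>0$.

**Theorem 1.** Let $m\to\infty$.

**(a)** Uniformly over all $n\ge2$,
$$\Pr(\text{some optimal pair never bypasses})=e^{-\lambda}+o(1),$$
$$\Pr(\text{some optimal pair always waits})=e^{-2\lambda}+o(1).$$

**(b)** Uniformly over $n\ge m$, the same formulas hold for A's best responses to an unaware human, with $\lambda$ replaced by $m\Psi(2z)$.

**(c)** If $n\to\infty$ and $n=o(m)$, then with probability tending to one, every optimal pair acts, waits and turns off with probabilities $3/8+o(1)$, $1/4+o(1)$ and $3/8+o(1)$.

Thus bypassing is necessary for optimality in almost every game below the sharp threshold $n\sim8\pi m\log m$. Above it, always waiting is optimal, although A's observation is never redundant. At
$$n=8\pi m\left(\log m-\tfrac12\log\log m+c+o(1)\right),$$
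we have $\lambda\to e^{-c}/(2\sqrt\pi)$.

For an unaware human the threshold is $2\pi m\log m$. Between the two thresholds, the assistant typically always defers to an unaware human but sometimes bypasses a rational one.

### Every pattern of deference occurs

**Theorem 2.** Fix $T,M\ge2$ and $0<\varepsilon<1$. For each $r=(i,j,k,l)\in[T]^4$, choose any set $D_r\subseteq[M]$. There exist

- a state space $X\times Y$, with $[M]\subseteq X$ and a distinguished $y_0\in Y$;
- a payoff function, and a full-support product prior giving each state of $[M]\times\{y_0\}$ probability $(1-\varepsilon)/M$;
- strictly refining chains of partitions $\mathcal P_1,\dots,\mathcal P_T$ of $X$ and $\mathcal Q_1,\dots,\mathcal Q_T$ of $Y$,

such that the following holds for every $r$. Suppose A observes $\mathcal P_i$ and has $k$ messages, while H observes $\mathcal Q_j$ and has $l$ messages. Then in every optimal pair and every state $(x,y_0)$ with $x\in[M]$, A waits if $x\in D_r$ and bypasses otherwise.

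In particular, take **any** function $f:[T]^4\to[0,1]$, and choose $|D_r|=\lfloor Mf(r)\rfloor$. In one fixed game, the optimal waiting and bypassing probabilities are then within $\varepsilon+1/M$ of $f$ and $1-f$. So the dependence on all four resources can be prescribed simultaneously. Section 4 also shows that some approximation error is unavoidable.

### The correct comparison theorem

Write $O_1\succeq O_2$ if the optimal payoff under $O_1$ is at least that under $O_2$ for every prior and payoff, without communication. Each policy pair has an *execution vector* $(\Pr(\text{executed}\mid s))_s$. Let $K(O)$ be the convex hull of these vectors.

**Theorem 3.**

**(a)** $O_1\succeq O_2$ if and only if $K(O_2)\subseteq K(O_1)$. This does not imply that $O_2$ is a coordinated garbling of $O_1$. Hence the "only if" direction of [1, Theorem 4.7] is false.

**(b)** Deciding $O_1\succeq O_2$, given rational probability tables, is $\Pi_2^p$-complete. This holds even when A observes nothing in $O_2$.

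**(c)** Suppose the observations in both structures are deterministic functions of the state. Then $O_1\succeq O_2$ if and only if this holds on every set of at most four states. In particular it is decidable in polynomial time. Four cannot be replaced by three.

The equivalence in (a) is a standard convexity argument. For a single decision maker it gives the known zonotope order [7]. Zonotope containment is coNP-complete [8]. The new content is the counterexample and parts (b) and (c).

By (b), no notion of garbling with polynomial-size, efficiently checkable witnesses can repair [1, Theorem 4.7], unless $\mathrm{NP}=\mathrm{coNP}$. The theorem of [3], which allows arbitrary action sets, is unaffected.

## 3. Proof of Theorem 1

Rescale so that the entries of $W$ are independent standard Gaussians. Let $V$ be the optimal payoff, $V_c$ the optimum with $G=\emptyset$, and $V_w$ the optimum with $D=X$. Then $V\ge V_c\ge V_w$, and the events in (a) are $\{V=V_c\}$ and $\{V=V_w\}$.

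"Whp" means with probability tending to one. The letters $c,C$ denote positive absolute constants. We use Hoeffding's inequality for sub-Gaussian sums and the following standard facts [9].

- An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$. It deviates from its mean by $t$ with probability at most $2e^{-t^2/(2L^2)}$. The maximum payoff over any fixed family of policy pairs is $\sqrt{mn}$-Lipschitz.
- The maximum of $q$ centered Gaussians with variances at most $v$ has mean at most $\sqrt{2v\log q}$.
- (Bernstein.) Suppose independent variables $R_y$ satisfy $\sum_y\mathbb E|R_y|^p\le\frac12p!\,vb^{p-2}$ for all integers $p\ge2$. Then their sum deviates from its mean by more than $\sqrt{2vt}+bt$ with probability at most $2e^{-t}$.

To prove uniformity, it suffices to treat an arbitrary sequence $n=n(m)$. Passing to subsequences, we may assume that $\lambda\to\lambda_\infty\in[0,\infty]$ and that $n$ stays in one of the three ranges below.

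### 3.1 The range $2\le n\le c_0m\log m$

The constant $c_0\le1$ is chosen below. Here $\lambda\to\infty$, so we must show that $V>V_c$ whp. Put
$$\rho=1+\sqrt{n/m},\qquad s=m\sqrt n+n\sqrt m=\rho m\sqrt n,\qquad \eta=10^{-5}.$$
There are $3^m2^n$ policy pairs, so $\mathbb EV\le2s$.

**Step 1: whp every optimal pair has $|B|\le(1-\eta)n$.**

Let $V(B)=\sum_x\max\{0,W(x,B),W(x,Y)\}$ be the payoff when A best responds to $B$. We have the identity
$$\max(0,a,a+b)-\min(0,a,a+b)=\tfrac12(|a|+|b|+|a+b|).$$
With Gaussian symmetry it gives, for $|B|=\beta n$,
$$\mathbb EV(B)=\frac{m\sqrt n}{2\sqrt{2\pi}}\left(1+\sqrt\beta+\sqrt{1-\beta}\right).\tag{1}$$

Let $V_0=\sum_xW(x,Y)^+$, which has mean $m\sqrt n/\sqrt{2\pi}$. If $n\le4m$, take a fixed $B$ of size $\lfloor n/2\rfloor$. Then $\beta\in[1/3,1/2]$, and
$$\mathbb E[V(B)-V_0]\ge0.07\,m\sqrt n\ge0.023\,s.$$
If $n\ge4m$, then
$$\mathbb E[V_w-V_0]=\frac{n\sqrt m-m\sqrt n}{\sqrt{2\pi}}\ge0.1\,s.$$
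The variances are $O(mn)=o(s^2)$. Hence $V\ge V_0+s/50$ whp.

On the other hand, the payoff of any pair is
$$W(G\cup D,Y)-W(D,B^c)\le V_0-W(D,B^c).$$
If $|B^c|<\eta n$, then $W(D,B^c)$ has variance at most $\eta mn$. By a union bound, all such pairs have payoff at most $V_0+2\sqrt\eta\,s$, except with probability at most $2^{m+n}e^{-2(m+n)}$. Since $2\sqrt\eta<1/50$, Step 1 follows.

**Step 2: allow rows to bypass one at a time.**

For $J\subseteq X$, let $F_J$ be the optimal payoff subject to $G\subseteq J$ and $|B|\le(1-\eta)n$. Suppose $|J|\le m/2$ and $x\notin J$. Let $U_x$ be the same constrained optimum with row $x$ deleted, and set $M_x=F_J-U_x\ge0$.

If row $x$ acts, its contribution does not depend on $B$. Therefore
$$F_{J\cup\{x\}}-F_J=\big(W(x,Y)-M_x\big)^+.\tag{2}$$

Let $B^*$ attain $F_J$. Using $B^*$ in the game without row $x$ shows that $M_x\le W(x,B^*)^+$. Every row contributes a nonnegative amount to $F_J$, so $\sum_{x\notin J}M_x\le F_J\le V$. By exchangeability, $\mathbb EM_x\le4\rho\sqrt n$. Markov's inequality now shows that the event
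$$\mathcal E=\{M_x\le16\rho\sqrt n,\ \ W(x,Y)\ge0\}$$
has probability at least $1/4$.

Add $t/\sqrt n$ to every entry of row $x$, where $t=17\rho/\eta$. This translation has Euclidean norm $t$. It increases $W(x,Y)$ by $t\sqrt n$ and increases $M_x$ by at most $(1-\eta)t\sqrt n$. Thus (2) is at least $\sqrt n$ on the translate $\mathcal E'$ of $\mathcal E$.

The Gaussian likelihood ratio for this translation has second moment $e^{t^2}$. By Cauchy–Schwarz,
$$\Pr(\mathcal E')\ge\Pr(\mathcal E)^2e^{-t^2}\ge e^{-t^2}/16.$$
Since $t^2\le C(1+n/m)$, we can fix $c_0$ so that $t^2\le C+\frac14\log m$. Summing (2) over $\lfloor m/2\rfloor$ successive rows gives
$$\mathbb E[F_X-F_\emptyset]\ge c\,m^{3/4}\sqrt n.$$
Both variables have standard deviation at most $\sqrt{mn}$, so $F_X>F_\emptyset$ whp.

On the event of Step 1, $V=V_c$ would imply $F_\emptyset=V\ge F_X$. Hence $V>V_c$ whp.

### 3.2 The range $n\ge C_0m\log m$

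Fix disjoint $G,N\subseteq X$. Put
$$K=G\cup N,\qquad k=|K|,\qquad S_y=W(X,y),\qquad \tau_y=W(K,y).$$
When H best responds, the gain over $V_w$ is
$$\Delta(G,N)=\sum_y\left[W(G,y)+(S_y-\tau_y)^+-S_y^+\right].$$
The summands are independent. Each is bounded in absolute value by $|W(G,y)|+|\tau_y|$, so it has sub-Gaussian norm at most $C\sqrt k$. Each has mean
$$-\frac{\sqrt m-\sqrt{m-k}}{\sqrt{2\pi}}\le-\frac{k}{2\sqrt{2\pi m}}.$$
There are at most $(2em/k)^k$ choices of $(G,N)$ with a given $k\ge1$. Hoeffding's inequality gives
$$\Pr\big(\Delta(G,N)\ge0\text{ for some }(G,N)\text{ with }|K|=k\big)\le2\left(\frac{2em}{k}e^{-cn/m}\right)^k.\tag{3}$$
If $n\ge C_0m\log m$ with $C_0$ large enough, the sum of (3) over $k\ge1$ tends to zero. So $V=V_w$ whp. Also $\lambda\to0$, as required.

### 3.3 The range $c_0m\log m\le n\le C_0m\log m$

Here $z\asymp\sqrt{\log m}$. Put $k_0=m/(\log m)^{10}$. By (3), whp every $(G,N)$ with $k>k_0$ has negative gain. We approximate the remaining gains uniformly.

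Let $B_0=\{y:S_y>0\}$ and $\sigma=\sqrt{n/2}$. Then
$$\Delta(G,N)=W(G,B_0^c)-W(N,B_0)+\sum_yR_y(K),\tag{4}$$
where
$$R_y(K)=(S_y-\tau_y)^+-(S_y-\tau_y)\mathbf 1\{S_y>0\}.$$
The last term of (4) is what H gains by adapting to A's policy.

**The linear terms.** We may represent
$$W_{xy}=S_y/m+Z_{xy}-\bar Z_y,$$
where $Z$ is a standard Gaussian matrix independent of $(S_y)$, and $\bar Z_y$ is its column average. Set
$$\xi_x=-\frac{Z(x,B_0)}{\sqrt{|B_0|}},\qquad \zeta_x=\frac{Z(x,B_0^c)}{\sqrt{|B_0^c|}},$$
using fresh Gaussians if a denominator vanishes. These are $2m$ independent standard Gaussians.

Each of $\sum_yS_y^+/m$ and $\sum_yS_y^-/m$ has mean $n/\sqrt{2\pi m}=2z\sigma$ and variance at most $n/m$. The sums of $\bar Z_y$ over $B_0$ and over $B_0^c$ are centered, with variance at most $n/m$. Moreover $|B_0|=n/2+O_{\Pr}(\sqrt n)$, and whp all $|\xi_x|,|\zeta_x|$ are $O(\sqrt{\log m})$. Thus whp, uniformly in $x$,
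$$-\frac{W(x,B_0)}\sigma=\xi_x-2z+O(m^{-1/3}),\qquad \frac{W(x,B_0^c)}\sigma=\zeta_x-2z+O(m^{-1/3}).\tag{5}$$
This derivation of (5) uses only $n\ge m$.

**The adaptation term.** Let $1\le k\le k_0$. Since $\mathbb E[S_y-\tau_y\mid S_y]=(1-k/m)S_y$,
$$\sum_y\mathbb ER_y(K)=\frac n{\sqrt{2\pi}}\left(\sqrt{m-k}-\frac{m-k}{\sqrt m}\right)=kz\sigma\,\big(1+O(k/m)\big).\tag{6}$$
Checking signs gives
$$0\le R_y(K)\le|\tau_y|\,\mathbf 1\{|S_y-\tau_y|\le|\tau_y|\}.$$
The variable $S_y-\tau_y$ is independent of $\tau_y$ and has density at most $C/\sqrt m$. Therefore, for $p\ge2$,
$$\mathbb ER_y(K)^p\le Cm^{-1/2}\,\mathbb E|\tau_y|^{p+1}\le C\sqrt{k/m}\;p!\,k^{p/2}.$$
Apply Bernstein's inequality with $v=Cnk\sqrt{k/m}$, $b=\sqrt k$ and $t=3k\log m$. Take a union bound over the at most $m^k$ sets $K$, and then over $k$. Whp every sum $\sum_yR_y(K)$ is within
$$Ck\sigma\left((k/m)^{1/4}\sqrt{\log m}+\sqrt{k/n}\,\log m\right)=O\!\left(\frac{k\sigma}{\log^2m}\right)$$
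of its mean.

Combine this with (4)–(6). With $\delta=C/\log^2m$, whp all $(G,N)$ with $k\le k_0$ satisfy
$$\left|\frac{\Delta(G,N)}\sigma-\sum_{x\in N}(\xi_x-z)-\sum_{x\in G}(\zeta_x-z)\right|\le\delta k.\tag{7}$$
So H's adaptation lowers the barrier from $2z$ to $z$. This is the source of the factor four between the two thresholds.

**The limiting probabilities.** Put $h=1/\log m$. Then $\delta=o(h)$, and $\Psi(z\pm h)\sim\Psi(z)$ because $hz\to0$.

If all $\xi_x,\zeta_x$ are at most $z-h$, then (7) gives $V=V_w$. If one of them exceeds $z+h$, it gives $V>V_w$. By independence, $\Pr(V=V_w)\to e^{-2\lambda_\infty}$.

For the other event, define
$$P=\sum_x(\xi_x-z)^+,\qquad L=\#\{x:\xi_x>z-h\},\qquad L'=\#\{x:\zeta_x>z+h,\ \xi_x\le z\}.$$
Both counts are binomial with mean $(1+o(1))\lambda$. Since $\lambda\le m^{1-c}$, we have $L+L'\le k_0$ whp.

For every $N$ we have $\sum_{x\in N}(\xi_x-z+\delta)\le P+\delta L$. For lower bounds, take $N=\{x:\xi_x>z\}$, with $G$ either empty or the set counted by $L'$. Then (7) gives
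$$\left|\frac{V_c-V_w}\sigma-P\right|\le\delta L,\qquad \frac{V-V_w}\sigma\ge P-\delta L+(h-\delta)L'.$$
Consequently, outside an event of probability $o(1)$:

- If $(h-\delta)L'>2\delta L$, then $V>V_c$.
- If $\max_x\zeta_x\le z-h$ and $h-\delta>2\delta L$, then $V=V_c$. Indeed, any pair with $G\ne\emptyset$ and $k\le k_0$ has $\Delta/\sigma\le P+\delta L-(h-\delta)$.

If $\lambda_\infty=\infty$, then $L'/L\to1$ in probability, so $V>V_c$ whp.

If $\lambda_\infty<\infty$, then $L$ is bounded in probability, so $h-\delta>2\delta L$ whp. Hence
$$\Pr\big(\max_x\zeta_x\le z-h\big)-o(1)\le\Pr(V=V_c)\le\Pr(L'=0)+o(1).$$
Both bounds tend to $e^{-\lambda_\infty}$. This proves (a).

### 3.4 Parts (b) and (c)

An unaware human plays $B_0$. The two quantities in (5) are then the normalized gains of row $x$ from turning off and from acting, relative to waiting. On the event (5):

- No row acts if all $\zeta_x\le2z-h$.
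- Some row acts if $\zeta_x>2z+h$ and $\xi_x\le2z$ for some $x$.
- Every row waits if all $\xi_x,\zeta_x\le2z-h$.
- Some row does not wait if one of these variables exceeds $2z+h$.

By passing to subsequences, there are three cases. If $z\to\infty$ and $z=O(\sqrt{\log m})$, then $\Psi(2z\pm h)\sim\Psi(2z)\to0$, and independence gives both formulas. If $z$ is bounded, some row acts whp and $m\Psi(2z)\to\infty$. If $z/\sqrt{\log m}\to\infty$, every row waits whp and $m\Psi(2z)\to0$. This proves (b).

For (c), there are only $2^n=e^{o(m)}$ sets $B$. By Gaussian concentration and a union bound, whp $V(B)=\mathbb EV(B)+o(m\sqrt n)$ for all of them. Expression (1) is uniquely maximized at $\beta=1/2$. Hence every optimal $B$ has $\beta=1/2+o(1)$.

For a fixed proper nonempty $B$, the rows' best responses are almost surely unique, and they are independent and identically distributed. Put $a=W(x,B)$ and $b=W(x,B^c)$. Row $x$ waits when $a>0>b$, which has probability $1/4$. It acts when $b>0$ and $a+b>0$, which has probability tending to $3/8$ as $\beta\to1/2$. Hoeffding's inequality and another union bound over $B$ prove (c). ∎

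## 4. Proof of Theorem 2

We build a game in which optimal play first detects the resource level $r$ and then evaluates a Boolean circuit on it.

Call elements of $X$ *rows*, elements of $Y$ *columns*, and either kind a *line*. A row's strategy is a message in $[k]$ and an action for each message of H. A column's strategy is a message in $[l]$ and an ON/OFF choice for each message of A. Lines in the same partition class must use the same strategy. Unless stated otherwise, each line is a singleton class at every level.

We assign weights to cells. The payoff is the total weight of executed cells. The *block* of a cell is the pair in $[k]\times[l]$ of messages sent by its row and column.

**Priorities.** We add lines in steps, assigning weights only to new cells. Unspecified weights are zero. At each step, scale the new weights so that their total absolute value is smaller than every positive difference between payoffs in the preceding game, at all $T^4$ levels.

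An optimal pair in the new game then restricts to an optimal pair in the preceding game. Subject to that, it maximizes the new weight. Thus any property proved for all optimal pairs survives later steps. A *prohibitive* weight is a negative weight that outweighs all positive weights of its step together.

**Step 1: occupy every block.** Introduce anchor rows $a_1,\dots,a_{T^2}$, anchor columns $b_1,\dots,b_{T^2}$, and guard columns $g_1,\dots,g_T$. Give $(a_1,b_1)$ weight $2$ and each other $(a_t,b_t)$ weight $1$. All remaining cells are prohibitive, so an optimal pair executes none of them.

Call $t$ *active* if $(a_t,b_t)$ is executed. Within a block, a row executes no columns, the ON columns, or all columns. These sets are nested. Two active indices therefore cannot share a block, since an off-diagonal cell would be executed.

Conversely, any assignment of $kl$ indices to distinct blocks can be realized. For an index assigned to $(\alpha,\beta)$, its row sends $\alpha$, waits on $\beta$, and otherwise turns off. Its column sends $\beta$ and is ON only against $\alpha$. All other lines are always off or OFF. The guards' messages can be arbitrary.

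Hence every optimal pair has exactly one active index in each block, and index $1$ is active. Write $e_t$ for the block of an active index $t$.

Every guard is OFF against every message. To see this, suppose a guard sends $\beta$, and fix $\alpha$. The active row in block $(\alpha,\beta)$ executes its own anchor column but not the guard. So that row waits, and the guard is OFF against $\alpha$.

**Step 2: spread the guards.** For each $t\in[T]$, add a row with weight $T$ at $g_t$ and $-1$ at every other guard. Add these $T$ rows in one step.

They can execute guards only by acting. If $n_\beta$ guards send message $\beta$, their best total weight is $T(T+1)-\sum_\beta n_\beta^2$. The guards' messages can be chosen freely, and $T\ge l$. So in an optimal pair, every message of H is sent by some guard.

It follows that anchor rows never act. We give every later row prohibitive weights at all guards, so later rows never act either. The rows of Step 2 have weight zero against all later columns and play no further role.

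For every other line, define its *support* as follows. A row sending $\alpha$ has support $\{(\alpha,\beta):\text{it waits on }\beta\}$. A column sending $\beta$ has support $\{(\alpha,\beta):\text{it is ON against }\alpha\}$. Then:

- A row can choose any subset of any $\{\alpha\}\times[l]$ as its support. A column can choose any subset of any $[k]\times\{\beta\}$.
- A cell is executed exactly when the supports of its row and column meet.
- The lines $a_t$ and $b_t$ have support $\{e_t\}$ if $t$ is active, and empty support otherwise. Any additional block would meet the support of another active anchor.

Define the *bit* of a line to be $1$ if its support contains $e_1$, and $0$ otherwise.

**Step 3: detect the resources.** For $2\le t\le T^2$, add a row with weight $2$ at $b_t$ and $1$ at $b_1$. Its bit is $0$ exactly when $t$ is active and $e_t,e_1$ have different first coordinates. Thus exactly $(k-1)l$ of these rows have bit $0$.

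Add the symmetric family of columns. Exactly $k(l-1)$ of them have bit $0$. These two counts determine $(k,l)$: their difference is $k-l$, and for fixed $k-l$ the first count is strictly increasing in $k$.

For $2\le t\le T$, add a pair of rows, in one step, with weights $1$ and $-2$ at $b_1$. Let $\mathcal P_i$ merge this pair exactly when $t>i$. If they are merged, both have bit $0$. If they are separate, the first has bit $1$. These bits determine $i$. Define $\mathcal Q_j$ by the symmetric construction, whose bits determine $j$. Both chains are strictly refining.

In every optimal pair, the bits introduced in Step 3 therefore determine $r$.

**Step 4: compute.** Let $y_1,\dots,y_p$ be existing columns from Step 3 or later. Choose reals $w_0,\dots,w_p$ such that $w_0+\sum_qw_qv_q\ne0$ for all $v\in\{0,1\}^p$. Add a row with weight $w_0$ at $b_1$, weight $w_q$ at $y_q$, and prohibitive weights at all other anchor columns and at the guards.

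Its optimal support is $\emptyset$ or $\{e_1\}$. Its bit is $1$ exactly when
$$w_0+\sum_qw_q\operatorname{bit}(y_q)>0.$$
Symmetrically, a new column can compute a threshold function of existing row bits.

Threshold functions include AND, OR, NOT and COPY, and COPY transfers a bit between rows and columns. We can thus compute any Boolean function of the bits from Step 3. For each $x\in[M]$, construct a separate output row, named $x$, whose bit is $\mathbf 1\{x\in D_r\}$.

**Step 5: choose the prior.** Set $y_0=b_1$. In state $(x,y_0)$ with $x\in[M]$, A waits if its bit is $1$. Otherwise its support is empty, and it turns off.

Choose a full-support product prior with the masses required in the theorem. Let $u$ be the weight of a cell divided by its prior probability, so that expected payoff equals total executed weight. Finally, replace $u$ by $-u$. This exchanges turning off with acting and preserves waiting. ∎

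**Some error is unavoidable.** Suppose an optimal pair at level $(i,j,k,2)$ waits with probability one. The same outcome can be obtained without H's message, so always waiting is also optimal at $(i,j,k,1)$. Thus $f(i,j,k,2)=1$ and $f(i,j,k,1)=0$ cannot both hold exactly for every optimal pair.

**No error is needed if only H's information varies.** Let $D_1,\dots,D_T$ be any nonempty subsets of $X=[M]$, and allow no communication. Put $v_t=2M\mathbf 1_{D_t}-\mathbf 1$. Use one all-ones column and, for each $t$, two columns $\pm L^tv_t$ that H distinguishes exactly at levels $j\ge t$.

Every row sum is $1$, so a row that does not wait acts. At level $j$, the waiting set $D$ has value
$$M+\sum_{t\le j}L^t\Big|\sum_{x\in D}v_t(x)\Big|.$$
The term $t=j$ is uniquely maximized at $D=D_j$, and it dominates for large $L$. So A waits exactly on $D_j$ and bypasses elsewhere. The case $T=2$, $D_2\subsetneq D_1$ is [1, Proposition 4.9].

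## 5. Proof of Theorem 3

### Part (a)

The optimal payoff under $O$ is
$$\max_{v\in K(O)}\sum_s\Pr(s)\,u(s)\,v_s.$$
The vector $(\Pr(s)u(s))_s$ can be any real vector. The equivalence follows from the separating hyperplane theorem.

Now take two states. In $O_1$, H sees the state and A sees nothing. In $O_2$, A sees the state and H sees nothing. Both polytopes equal $[0,1]^2$, so $O_1\succeq O_2$. Under any coordinated garbling of $O_1$, however, A's observation remains independent of the state. So $O_2$ is not such a garbling.

### Part (b)

By Carathéodory's theorem, containment says the following. For every policy pair under $O_2$, there are at most $1+\#\text{states}$ pairs under $O_1$ whose execution vectors contain its vector in their convex hull. The last condition is a linear program. Hence the problem is in $\Pi_2^p$.

For hardness, we reduce from the $\Pi_2^p$-complete problem [10] of deciding
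$$\forall a\in\{0,1\}^p\ \exists b:\ \varphi(a,b),$$
where $\varphi$ is a 3-CNF formula.

Form the standard independent-set graph of $\varphi$. It has an edge joining the two literals of each variable, and a triangle for each clause. Each clause vertex is also joined to the variable vertex of its opposite literal. Let $U$ be the vertex set, let $\kappa$ be the number of variables plus the number of clauses, and let $v_i$ be the positive literal vertex of the $i$th universal variable.

The graph has no isolated vertices, and its independent sets have size at most $\kappa$. An assignment $a$ extends to a satisfying assignment exactly when
$$\text{some independent set }I\text{ has }|I|=\kappa\text{ and }\mathbf 1\{v_i\in I\}=a_i\text{ for all }i.\tag{8}$$

The states are $d,e,s_1,\dots,s_p$. In $O_1$, A's observations lie in $U\sqcup\{*\}$ and H's lie in $U\sqcup[p]$:

- In state $d$, the observation pair is $(v,v)$ for a uniform $v\in U$.
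- In state $e$, it is uniform over all ordered adjacent pairs $(v,v')$ and all pairs $(*,v)$ with $v\in U$.
- In state $s_i$, it is $(v_i,v_i)$ or $(*,i)$, each with probability $1/2$.

In $O_2$, A sees nothing. H sees $+$ with probability $\kappa/|U|$ in state $d$, and sees $i$ with probability $1/2$ in state $s_i$. In all remaining cases she sees $-$.

Thus $K(O_2)$ is the convex hull of the vectors
$$q_{\theta,a}=\big(\theta\kappa/|U|,\ 0,\ a_1/2,\dots,a_p/2\big),\qquad\theta\in\{0,1\},\ a\in\{0,1\}^p,$$
and their complements $\mathbf 1-q_{\theta,a}$.

The polytope $K(O_1)$ is closed under complementation. It contains each $q_{0,a}$: take $G=\emptyset$, $D=\{*\}$ and $B=\{i:a_i=1\}$. It remains to show that $q_{1,a}\in K(O_1)$ if and only if (8) holds.

Given (8), take $G=\emptyset$ and $D=B=I$. This pair has execution vector $q_{1,a}$.

Conversely, write $q_{1,a}$ as a convex combination of execution vectors with positive coefficients. Every component has $e$-coordinate zero. Every observation of A can occur in state $e$, so each component has $G=\emptyset$. Its set $I=D\cap B\cap U$ is independent, again because the $e$-coordinate is zero.

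The component's $d$-coordinate is $|I|/|U|\le\kappa/|U|$. Equality must therefore hold in every component. In particular $B$ meets $U$, which forces A to turn off at $*$. The $s_i$-coordinate is then $\frac12\mathbf 1\{v_i\in I\}$. Its average is $a_i/2\in\{0,1/2\}$, so every component satisfies (8).

Hence $O_1\succeq O_2$ exactly when the quantified formula is true.

### Part (c)

With deterministic observations, execution vectors are indicators of sets of states. Call these sets *executable*. A $0/1$ vector lies in the convex hull of a family of $0/1$ vectors only if it belongs to the family. So $O_1\succeq O_2$ exactly when every set executable under $O_2$ is executable under $O_1$.

Given a set $E$ of states, call an observation of A *mixed* if it occurs both inside and outside $E$. We claim that $E$ fails to be executable exactly when there are states $s\in E$ and $s'\notin E$ that give H the same observation and both give A mixed observations.

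Indeed, A must wait at every mixed observation, so such a pair imposes conflicting requirements on H. If there is no such pair, A can wait at the mixed observations and decide alone at all others. H's requirements are then consistent.

Non-executability is therefore witnessed on at most four states: $s$, $s'$, and one state certifying each of the two mixed observations. If $E$ is executable under $O_2$ but not under $O_1$, the same holds after restriction to these states. Conversely, $O_1\succeq O_2$ passes to every restriction, by taking payoffs that vanish outside it.

For sharpness, take the state space $\{0,1\}^2$. In $O_1$ each player sees one coordinate, and in $O_2$ H sees the state. By the criterion above, the only sets not executable under $O_1$ are the two diagonals. Every pattern on three states extends to a set that is not a diagonal. Thus $O_1\succeq O_2$ holds on every three states but fails on all four. ∎

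## 6. Scope

Theorem 1 determines how often bypassing occurs under independent Gaussian payoffs, and makes no claim about other payoff distributions. Theorem 2 is a worst-case result, and its construction uses payoffs of widely different magnitudes. All results keep the assumptions of [1] of a single round, common payoffs and costless feedback.
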